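\documentclass[aps,prb,onecolumn,amsmath,amssymb,eqsecnum]{revtex4-2}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Site Dilution in the Half-Filled Hubbard Model at Arbitrary Coupling:
Sublattice Imbalance, Charge Fluctuations and Exact Bounds up to the
Percolation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact lower bounds on the antiferromagnetism of the site-diluted,
half-filled Hubbard model on the square lattice. No expansion in $t/U$ or $1/S$
is made, so ring exchange and charge fluctuations are included to all orders.
The bounds hold for every repulsion, for arbitrary bounded nearest neighbor
hoppings, and for every vacancy concentration $0<x<x_p$, where $x_p$ is the
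percolation threshold. They rest on a local form of Lieb's theorem, which ties
the sublattice imbalance of any set of sites to the staggered moment and to the
spin correlations across its boundary. In a weak staggered field $h$, the
staggered magnetization of the percolating cluster is at least a constant times
$(h/t)\sqrt{\ln(t/h)}$, and its staggered susceptibility diverges as the
temperature goes to zero. At zero field, either the N\'eel order parameter is
positive, or the averaged spin correlation has an infinite first moment and
cannot decay faster than $r^{-3}(\ln r)^{-1/2}$. A quantum paramagnet with a
finite correlation length therefore never precedes the percolation transition.
We do not prove that the ordered alternative is the one realized.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quenched disorder in quantum antiferromagnets}

Replacing magnetic ions by nonmagnetic ones is the simplest way to disorder an
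insulating magnet. For an unfrustrated classical system the effect on the ground
state is purely geometric, and order lasts as long as an infinite cluster does.
In a quantum antiferromagnet two further effects compete. The reduced
coordination strengthens zero point fluctuations and favors local singlets. Each
vacancy, however, also leaves an uncompensated moment, and such moments can
order even in a gapped host~\cite{SF}. The outcome is hard to decide by
controlled means, because dilution removes both translation invariance and
spatial reflection positivity.

\subsection{Site dilution and La$_2$Cu$_{1-x}$(Mg/Zn)$_x$O$_4$}

Early measurements on diluted La$_2$CuO$_4$ suggested that antiferromagnetism
disappears before the percolation threshold $x_p\approx0.41$ is
reached~\cite{Cheong}, which raised the possibility of an intervening quantum
paramagnet. Neutron scattering on later samples found order essentially up to
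$x_p$~\cite{Vajk}. So did quantum Monte Carlo simulations of the $S=1/2$
Heisenberg model~\cite{Kato,Sandvik}, and spin wave theory gives a similar
picture~\cite{Chernyshev,Mucciolo}. The remaining differences between experiment
and the Heisenberg model have been attributed to frustrating interactions
generated by the impurities~\cite{Liu,Carretta}.

\subsection{Ring exchange and charge fluctuations}

La$_2$CuO$_4$ is not in the Heisenberg limit. Delannoy, Del Maestro, Gingras and
Holdsworth~\cite{DDGH} therefore started from the site-diluted Hubbard model.
They derived its spin Hamiltonian to order $t^4/U^3$, including ring exchange,
and treated it numerically to order $1/S$ at $t/U=1/8$. They found that charge
fluctuations lower the ordered moment by 10 to 15\%, and that the moment on the
percolating cluster extrapolates to zero very close to $x_p$. Other approximate
treatments of vacancies in the Hubbard model are reviewed in Ref.~\cite{Ulmke}.

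Neither expansion in Ref.~\cite{DDGH} is controlled. In particular, the $1/S$
correction near $x_p$ is as large as the classical moment. That calculation thus
cannot exclude a paramagnetic interval below $x_p$, and it does not apply at
intermediate or weak coupling.

\subsection{Exact results}

Lieb's theorem fixes the ground state spin of the half-filled model on a
bipartite graph to be half the difference between the sublattice
sizes~\cite{Lieb}. If that difference is extensive, long range order
follows~\cite{SQT}. For vacancies spread equally over both sublattices it is not
extensive, and this argument gives nothing in the thermodynamic limit.

N\'eel order has recently been proved for the undiluted square lattice, in the
$S=1/2$ Heisenberg model by Chadha {\it et al.}~\cite{Chadha} and in the Hubbard
model at sufficiently large $U/t$ by Mishra and Senthilkumar~\cite{Mishra}. The
latter work also allows nearly uniform hoppings in three dimensions, but not
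vacancies. A Lee--Yang theorem holds on every bipartite graph~\cite{Rayudu}, but
it does not determine the phase at zero field. We know of no published result
that excludes a paramagnetic ground state of the randomly diluted square lattice
Hubbard model at any fixed $U>0$ and $0<x<x_p$.

\subsection{Sublattice imbalance}

Here we exclude it for all such $U$ and $x$. The mechanism is the random excess
of one sublattice over the other within a region. This imbalance is known to
govern the low energy moments of diluted antiferromagnets~\cite{WS} and the zero
modes of diluted hopping models~\cite{Bhola}. In a valence bond picture the
excess spins must find partners elsewhere. Two independent random point sets in
the plane cannot be matched with a bounded mean distance~\cite{AKT,HPPS}, so
long bonds should be unavoidable. Related constraints on disordered magnets are
discussed in Ref.~\cite{KNS}.

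The Hubbard ground state has no known positive valence bond expansion, since
sites may be empty or doubly occupied and electron exchanges carry signs. Our
main step is to replace the counting of bonds by the rank of a block of a
fermion Green function. This gives two inequalities,
Eqs.~(\ref{localA}) and (\ref{localB}), that localize Lieb's theorem with
constants independent of $U$. The setting is borrowed from lattice gauge theory,
where the condensate is related to the small eigenvalues of a Dirac
operator~\cite{BC} and inequalities are proved for each configuration of a
positive measure~\cite{VW}.

In Section II we define the model and derive the two inequalities. Section III
quantifies the imbalance of the percolating cluster. The results are obtained in
Section IV and discussed in Section V. The Appendix proves the probabilistic
estimate stated in Section III.

\section{Hamiltonian and Real Space Auxiliary Field Calculation}

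\subsection{Hamiltonian}

Take an $L\times L$ periodic square lattice, with $L$ a multiple of 6. Let
$\ve_i=+1$ on sublattice $A$ and $\ve_i=-1$ on sublattice $B$. Each site is
vacant ($\eta_i=0$) with probability $x$ and occupied ($\eta_i=1$) otherwise,
independently of the others. Square brackets denote the disorder average. We
write $|r|=|r_1|+|r_2|$ and $|r|_\infty=\max(|r_1|,|r_2|)$.

Small clusters carry free moments, which would make our bounds trivial. We
discard them and keep only the percolating cluster $\cC$, defined as the union
of the nearest neighbor clusters whose $|\cdot|_\infty$ diameter is at least
$L/4$. As $L\to\infty$ its mean density tends to the percolation probability
$\theta(x)$, which is positive for $x<x_p$. The Hamiltonian is
\begin{equation}
H=H_t+H_U=\sum_{i,j\in\cC}\sum_{s=\uparrow,\downarrow}t_{ij}\,c^\dagger_{is}c_{js}
+\sum_{i\in\cC}\frac{U_i}{2}(n_i-1)^2 .
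\label{H}
\end{equation}
The Hermitian matrix $\mathsf t=(t_{ij})$ connects nearest neighbors only. We
assume $|t_{ij}|\le t$ and $U_i\ge0$. Both may depend in any way on the vacancy
configuration. The model of Ref.~\cite{DDGH} has $t_{ij}=-t$ and $U_i=U$.

Thermal averages at inverse temperature $\beta$ are taken over the full Fock
space, and ground state averages are their limits as $\beta\to\infty$. The form
of $H_U$ places the chemical potential at half filling. For real hopping and
uniform $U>0$, the charge susceptibility bound of Ref.~\cite{KK} shows that the
ground states have exactly one electron per site.

\subsection{N\'eel order parameter}

We work with the electron spin ${\bf S}_i$ itself, so no canonical
transformation of the observables is needed. Let
$\hat M=\sum_{i\in\cC}\ve_iS^z_i$, and let $\langle\cdot\rangle_h$ be the thermal
average for $H-h\hat M$. Define
\begin{equation}
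\hat\chi=\partial_h\langle\hat M\rangle_h\big|_{h=0},\qquad
C_{ij}=\ve_i\ve_j\langle{\bf S}_i\cdot{\bf S}_j\rangle_0 ,
\end{equation}
with $C_{ij}=0$ unless both sites are in $\cC$. The averages per lattice site are
\begin{equation}
M_{L,\beta}(h)=\frac{[\langle\hat M\rangle_h]}{L^2},\qquad
\chi_{L,\beta}=\frac{[\hat\chi]}{L^2},\qquad
C_{L,\beta}(r)=\frac1{L^2}\sum_i[C_{i,i+r}] .
\end{equation}

For the thermodynamic limit, take any sequence with $L\to\infty$ and
$\beta\to\infty$, where $\beta=\infty$ is allowed. Since $|C_{ij}|\le3/4$, we may
pass to a subsequence on which $C_{L,\beta}(r)$ has a limit $C(r)$ for every $r$.
Along it, set
\begin{equation}
M(h)=\liminf M_{L,\beta}(h),\qquad M_0=\lim_{h\downarrow0}M(h).
\end{equation}
The last limit exists because $M(h)$ is monotone. The N\'eel order parameter is
the spontaneous staggered magnetization $M_0$.

\subsection{Auxiliary field representation}

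For the rest of Section II the vacancies are fixed. We use only that $\cC$ is a
finite bipartite graph of coordination at most four. Let $\ve$ be the diagonal
matrix with entries $\ve_i$, so that $\ve\mathsf t=-\mathsf t\ve$. Let $P_Q$ be
the projector onto a set of sites $Q$. The trace norm and the Hilbert--Schmidt
norm of a matrix are written $\|\cdot\|_1$ and $\|\cdot\|_2$.

Divide $[0,\beta)$ into steps of length $\delta$ and put
$Z_\delta(h)={\rm Tr}\,(e^{-\delta(H_t-h\hat M)}e^{-\delta H_U})^{\beta/\delta}$.
At each step $k$ we use the standard decoupling~\cite{Hirsch}
\begin{equation}
e^{-\delta U_i(n_i-1)^2/2}={\rm E}\,e^{i\phi_{ki}(n_i-1)},
\end{equation}
where the $\phi_{ki}$ are independent centered Gaussians of variance
$\delta U_i$. For fixed $\phi$ the electrons are free. With $\mu=h/2$, a down
spin orbital obeys
\begin{equation}
\partial_\tau\psi=-(\mathsf t+\mu\ve)\psi ,
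\label{ode}
\end{equation}
and its $i$th component is multiplied by $e^{i\phi_{ki}}$ at time $k\delta$. For
up spins, $\mu$ is replaced by $-\mu$.

Let $F_\mu(\sigma)$ be the resulting propagator from $\sigma$ to $\sigma+\beta$.
Checking factor by factor gives $\ve F_\mu^\dagger\ve=F_{-\mu}^{-1}$ and
$\det F_{-\mu}=\exp(i\sum\phi+\beta\mu\tr\ve)$. Therefore
$Z_\delta(h)={\rm E}\,w_\mu$, with
\begin{equation}
w_\mu=e^{-i\sum\phi}\det(1+F_\mu)\det(1+F_{-\mu})
=e^{\beta\mu\tr\ve}\,|\det(1+F_\mu)|^2 .
\label{weight}
\end{equation}
The weight $w_0$ is analytic in $\phi$ and positive at $\phi=0$, so it is positive
almost everywhere. Let ${\rm E}_0$ be the average over $\phi$ with the
{\it zero field} weight $w_0/Z_\delta(0)$. The symbol $\av{\cdot}$ denotes
${\rm E}_0$ combined with a uniform average over a time $\sigma\in[0,\beta)$.

Consider the operator
\begin{equation}
\cD=\ve(\partial_\tau+\mathsf t),
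\end{equation}
acting on antiperiodic functions with the above phase jumps. It is
anti-self-adjoint and has discrete eigenvalues $i\lambda_n$. For $\tau\ne\sigma$,
the kernel $G_\mu(\tau,\sigma)$ of $G_\mu=(\mu+\cD)^{-1}$ solves Eq.~(\ref{ode}).
At equal times,
\begin{equation}
G_\mu(\sigma\pm0,\sigma)=g_\mu(\sigma)\pm\tfrac12\ve,\qquad
g_\mu=\big\{(1+F_\mu)^{-1}-\tfrac12\big\}\ve .
\label{jump}
\end{equation}

At zero field both spin species have the time ordered propagator $G_0\ve$, and
$G_0^\dagger=-G_0$. Wick's theorem then gives
\begin{equation}
\ve_i\ve_j\langle S_i^+(\tau)S_j^-(\sigma)\rangle_0
=\lim_{\delta\to0}{\rm E}_0\,|G_0(i\tau,j\sigma)|^2 .
\label{wick}
\end{equation}
The convergence is uniform in the times, by the Trotter formula for finite
matrices. With spin rotation invariance we recover the sign rule of
Ref.~\cite{SQT},
\begin{equation}
C_{ij}=\tfrac32\lim_{\delta\to0}\av{|(g_0)_{ij}|^2}\ge0\qquad(i\ne j).
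\label{sign}
\end{equation}

For a set $W$, put $S_W=\sum_{i,j\in W}C_{ij}$ and $O=\sum_{i\in W}\ve_iS_i^+$.
The function $\langle O(\tau)O^\dagger\rangle_0$ is a positive sum of exponentials
in $\tau$. It is therefore convex on $[0,\beta]$, and it equals $\frac23S_W$ at
both ends. Hence, for all $\tau\ne\sigma$,
\begin{equation}
\lim_{\delta\to0}{\rm E}_0\|P_WG_0(\tau,\sigma)P_W\|_2^2\le S_W .
\label{SW}
\end{equation}

\subsection{Properties of the Green function}

From now on $\mu>0$ and $\beta\mu\ge1$.

\subsubsection{Conservation law}

Let $\rho=(g_\mu+g_\mu^\dagger)/2$. For a vector $v$, set
\begin{equation}
\psi(\tau)=G_\mu(\tau,\sigma)v,\qquad p=v^\dagger\rho(\sigma)v,\qquad
J(\tau)=\psi^\dagger\ve\psi .
\end{equation}
The function $J$ is periodic and is unchanged by the phase jumps.
Equations~(\ref{ode}) and (\ref{jump}) give
\begin{equation}
J'=-2\mu|\psi|^2,\qquad
J(\sigma\pm0)=J_0\pm p,\qquad
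J_0=(g_\mu v)^\dagger\ve(g_\mu v)+\tfrac14v^\dagger\ve v .
\end{equation}
Integrating $J'$ over one period, we find
\begin{equation}
\mu\int|\psi|^2d\tau=p .
\label{ward}
\end{equation}
In particular $\rho$ is positive semidefinite.

Next let $\gamma(\tau)=e^{\mu d(\tau,\sigma)}$, where $d$ is the distance on the
time circle. Since $|\gamma'|=\mu\gamma$ and $|J|\le|\psi|^2$, an integration by
parts gives
$2\mu\int\gamma|\psi|^2=2p+\int\gamma'J\le2p+\mu\int\gamma|\psi|^2$. Thus
\begin{equation}
\mu\int\gamma|\psi|^2d\tau\le2p,\qquad\int\gamma^{-1}d\tau\le2/\mu .
\label{weighted}
\end{equation}
The same steps apply to $G_\mu^\dagger=(\mu-\cD)^{-1}$. Equations~(\ref{ward}) and
(\ref{weighted}) therefore hold for the rows of $G_\mu$ as well as for its
columns, with the same $\rho$.

Over one period, $J$ decreases from $J_0+p$ to $J_0-p$. By Eq.~(\ref{ward}), its
mean has modulus at most $p/(\beta\mu)\le p$. Hence $|J_0|\le2p$. For a unit
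vector $v$ supported on $A$ we have
$J_0=|P_Ag_\mu v|^2-|P_Bg_\mu v|^2+\frac14$, so that
$|P_Bg_\mu v|^2\ge\frac14-2p$. Using $\sqrt{1/4-y}\ge1/2-2y$ for
$0\le y\le1/4$, we obtain
\begin{equation}
|P_Bg_\mu v|\ge\tfrac12-4p .
\label{half}
\end{equation}
The same holds with $A$ and $B$ exchanged. In words, an orbital on one sublattice
either carries a moment or is tied to the other sublattice.

\subsubsection{Relation to the staggered magnetization}

Differentiating Eq.~(\ref{weight}) and using Eqs.~(\ref{jump}) and (\ref{ward})
gives
\begin{equation}
\partial_\mu\ln w_\mu=2\int\tr\rho\,d\sigma=2\sum_n\frac{\mu}{\mu^2+\lambda_n^2}.
\label{dlog}
\end{equation}
Because $\ln(1+y)\ge y/(1+y)$, it follows that
\begin{equation}
\ln\frac{w_\mu}{w_0}=\sum_n\ln\Big(1+\frac{\mu^2}{\lambda_n^2}\Big)
\ge\mu\int\tr\rho\,d\sigma .
\end{equation}
Jensen's inequality then gives
$\beta\mu\av{\tr\rho}\le\ln\{Z_\delta(h)/Z_\delta(0)\}$. As $\delta\to0$, the right
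side tends to a limit that is at most $\beta h\langle\hat M\rangle_h$, by
convexity of the logarithm of the partition function.

Equation~(\ref{dlog}) also gives $\int\tr\rho\,d\sigma\le\mu\sum_n\lambda_n^{-2}$.
This last sum is the squared Hilbert--Schmidt norm of $G_0$, so by
Eq.~(\ref{wick}) its average tends to $2\beta\hat\chi$.

Choose a sequence $\delta\to0$ along which every $\av{\rho_{ii}}$ has a limit
$\nu_i\ge0$, and write $\nu(Q)=\sum_{i\in Q}\nu_i$. We have shown that
\begin{equation}
\nu(\cC)\le2\langle\hat M\rangle_h,\qquad\nu(\cC)\le h\hat\chi .
\label{nu}
\end{equation}
All averages $\av{\cdot}$ below are understood in this limit.

\subsubsection{Propagation across a boundary}

Let $\partial Q$ be the set of bonds of $\cC$ with exactly one end in $Q$. The
commutator $[\cD,P_Q]=\ve[\mathsf t,P_Q]\equiv V_Q$ has entries of modulus at most
$t$, and only on $\partial Q$. The identity $[G_\mu,P_Q]=-G_\mu V_QG_\mu$ reads,
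at equal times,
\begin{equation}
[g_\mu(\sigma),P_Q]=-\int G_\mu(\sigma,\tau)V_QG_\mu(\tau,\sigma)\,d\tau .
\end{equation}

Each entry $(a,a')$ of $V_Q$ contributes a matrix of rank one to the integrand.
Its trace norm is at most $t/2$ times the sum of the squared lengths of column
$a$ of $G_\mu(\sigma,\tau)$ and row $a'$ of $G_\mu(\tau,\sigma)$. We average over
$\sigma$, apply Eq.~(\ref{ward}), and count both orientations of each bond. This
gives
\begin{equation}
\av{\|(1-P_Q)g_\mu P_Q\|_1}\le\frac t\mu
\sum_{\langle a,a'\rangle\in\partial Q}(\nu_a+\nu_{a'}).
\label{cut}
\end{equation}

\subsubsection{Comparison with zero field}

For a set $W$, let $\Gamma$ be the set of endpoints of the bonds in $\partial W$,
and let $W^+=W\cup\Gamma$. Then $V_W=P_\Gamma V_WP_\Gamma$, and the operator norm
of $V_W$ is at most $4t$. Expanding $G_0P_W=G_0P_W(\mu+\cD)G_\mu$ gives
$G_0P_W-P_WG_\mu=G_0(\mu P_W-V_W)G_\mu$. Hence
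\begin{equation}
P_W(g_0-g_\mu)P_W=\int P_WG_0(\sigma,\tau)(\mu P_W-V_W)G_\mu(\tau,\sigma)P_W\,d\tau .
\end{equation}

We use $\|XY\|_1\le\|X\|_2\|Y\|_2$, and then the Cauchy--Schwarz inequality with
weight $\gamma^{-1}$ on $G_0$ and weight $\gamma$ on $G_\mu$. By Eqs.~(\ref{SW}) and
(\ref{weighted}), the $G_0$ factor is at most $(2S_{W^+}/\mu)^{1/2}$. The $G_\mu$
factor is at most $(2\nu(W)/\mu)^{1/2}$ in the first term and
$(2\nu(\Gamma)/\mu)^{1/2}$ in the second.

Adding Eq.~(\ref{cut}) for the set $W$, we find that the matrix
$E=g_\mu P_W-P_Wg_0P_W$ satisfies
\begin{equation}
\av{\|E\|_1}\le2\sqrt{S_{W^+}\nu(W)}
+\frac{8t}\mu\sqrt{S_{W^+}\nu(\Gamma)}+\frac{4t}\mu\,\nu(\Gamma).
\label{E}
\end{equation}

\subsection{A local form of Lieb's theorem}

The imbalance of a set $Q\subset\cC$ is $I(Q)=\sum_{i\in Q}\ve_i$. Suppose that
$I(Q)>0$; for $I(Q)<0$ the sublattices are exchanged.

Fix $\phi$ and $\sigma$. For $v$ supported on $Q\cap A$, the requirement that
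$g_\mu v$ vanish on $Q\cap B$ consists of $|Q\cap B|$ linear conditions on
$|Q\cap A|$ unknowns. Its solutions therefore contain a subspace $\mathcal V$ of
dimension $I(Q)$. For any orthonormal basis $v_n$ of $\mathcal V$,
Eq.~(\ref{half}) gives
\begin{equation}
|P_{B\setminus Q}\,g_\mu v_n|\ge\tfrac12-4p_n,\qquad
\sum_np_n\le\tr(P_Q\rho),
\label{rank}
\end{equation}
where $p_n=v_n^\dagger\rho v_n$. We use this in two ways.

First take the $v_n$ to be the right singular vectors of $(1-P_Q)g_\mu$ restricted
to $\mathcal V$. The sum of the left sides in the first inequality of
(\ref{rank}) is then at most $\|(1-P_Q)g_\mu P_Q\|_1$. Averaging, using
Eq.~(\ref{cut}) and restoring $h=2\mu$, we obtain
\begin{equation}
|I(Q)|\le8\nu(Q)+\frac{4t}h\sum_{\langle a,a'\rangle\in\partial Q}(\nu_a+\nu_{a'}).
\label{localA}
\end{equation}

Next let $Q\subset W$, and take the $v_n$ to be the right singular vectors of $E$
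restricted to $\mathcal V$, so that $\sum_n|Ev_n|\le\|E\|_1$. Since
$g_\mu v_n=P_Wg_0v_n+Ev_n$, Eq.~(\ref{rank}) gives
\begin{equation}
|P_{(W\setminus Q)\cap B}\,g_0v_n|\ge\tfrac12-4p_n-|Ev_n| .
\end{equation}
If $y\ge0$ and $y\ge\frac12-z$, then $y^2\ge\frac14-z$. Summing the squares over
$n$ thus yields
\begin{equation}
\|P_{(W\setminus Q)\cap B}\,g_0P_{Q\cap A}\|_2^2
\ge\tfrac14I(Q)-4\tr(P_W\rho)-\|E\|_1 .
\end{equation}
Averaging, and using Eqs.~(\ref{sign}) and (\ref{E}), we obtain
\begin{equation}
\sum_{i\in Q\cap A}\ \sum_{j\in(W\setminus Q)\cap B}C_{ij}\ge\tfrac38I(Q)-e(W),
\label{localB}
\end{equation}
where
\begin{equation}
e(W)=6\nu(W)+3\sqrt{S_{W^+}\nu(W)}
+\frac{12t}h\Big\{\nu(\Gamma)+2\sqrt{S_{W^+}\nu(\Gamma)}\Big\}.
\label{error}
\end{equation}

Equations~(\ref{localA}) and (\ref{localB}) hold for all $Q\subset W\subset\cC$
whenever $\beta h\ge2$. The numbers $\nu_i$ do not depend on $Q$ or $W$, and they
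obey Eq.~(\ref{nu}). Taking a limit point of the $\nu_i$ extends both
inequalities, with the first bound in Eq.~(\ref{nu}), to $\beta=\infty$.

For $Q=\cC$, Eq.~(\ref{localA}) reduces to
$|I(\cC)|\le16\langle\hat M\rangle_h$. Up to the constant, this is the
ferrimagnetism that follows from Lieb's theorem. What is new is that $Q$ may be
any part of a sample whose total imbalance vanishes.

\section{Disorder Considerations}

A square of side $\ell$ has a typical imbalance of order $\ell$, which is only
comparable to its perimeter. A single square therefore tells us little. As in the
matching theorem of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}, a logarithm is
gained by combining all scales up to $\ell$. We need the following version for
the percolating cluster, which is proved in the Appendix.

{\it Imbalance estimate.} There is an absolute constant $c_0>0$ with the following
property. For each $0<x<x_p$ there is an $\ell_0(x)$ such that, whenever
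$L\ge\ell\ge\ell_0(x)$, one can assign to every vacancy configuration a real
function $f$ on the lattice satisfying
\begin{equation}
|f_i|\le\ell,\qquad|f_i-f_j|\le|i-j|,\qquad
\Big[\sum_{i\in\cC}\ve_if_i\Big]\ge\kappa L^2\sqrt{\ln\ell},
\label{AKT}
\end{equation}
where
\begin{equation}
\kappa=c_0\sqrt{x\,\theta(x)} .
\end{equation}

We apply the inequalities of Section II to the level sets
$Q_s^\pm=\{i\in\cC:\pm f_i>s\}$. They satisfy
\begin{equation}
\sum_{i\in\cC}\ve_if_i=\int_0^\ell\{I(Q_s^+)-I(Q_s^-)\}\,ds .
\label{levels}
\end{equation}
Counting both families, a site $i$ belongs to a level set for a range of $s$ of
total length $|f_i|$. Two sites $i$ and $j$ are separated by a level set for a
range of total length $|f_i-f_j|$.

\section{Results}

Throughout this section $0<x<x_p$. The hoppings and repulsions are arbitrary,
subject to the conditions stated after Eq.~(\ref{H}).

\subsection{Staggered magnetization and susceptibility}

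Insert Eq.~(\ref{localA}) into Eq.~(\ref{levels}). Each site has at most four
bonds, and $f$ changes by at most one along a bond. Hence
\begin{equation}
\sum_{i\in\cC}\ve_if_i\le\Big(8\ell+\frac{16t}h\Big)\nu(\cC).
\end{equation}
We choose $\ell=t/h$, average over the disorder, and use Eqs.~(\ref{nu}) and
(\ref{AKT}). For the susceptibility we also set $h=2/\beta$.

{\bf Result 1.} {\it If $L\ge t/h\ge\ell_0(x)$ and $\beta\ge2/h$, then}
\begin{equation}
M_{L,\beta}(h)\ge\frac\kappa{48}\,\frac ht\,\sqrt{\ln\frac th}\,.
\label{R1}
\end{equation}
{\it If $L\ge\beta t/2\ge\ell_0(x)$, then}
\begin{equation}
\chi_{L,\beta}\ge\frac\kappa{24\,t}\sqrt{\ln\frac{\beta t}2}\,.
\label{R1b}
\end{equation}

The ground state staggered susceptibility of the percolating cluster is thus
infinite for every $U$ and every $0<x<x_p$. Per site of the cluster, the
amplitude in both bounds is proportional to $\kappa/\theta=c_0\sqrt{x/\theta}$.
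This grows as $x\to x_p$, although the scale $\ell_0(x)$ beyond which the bounds
apply grows as well.

\subsection{Spin correlations at zero field}

An infinite susceptibility could also be caused by rare, weakly coupled spins in
an otherwise short range correlated state. Equal time correlations exclude that
possibility.

Fix an integer $b\ge2$ and take $L\ge2b+4$. Let $W_y$ be the part of $\cC$ inside
the $b\times b$ square with corner $y$. Apply Eq.~(\ref{localB}), or its
counterpart for negative imbalance, to $Q=Q_s^\pm\cap W_y$ and $W=W_y$. Then sum
over all $L^2$ corners and integrate over $s$.

Each site lies in exactly $b^2$ squares. Each pair lies in at most $b^2$ squares,
and in none unless $|i-j|_\infty<b$. Moreover
$|f_i-f_j|\le2\min(|i-j|,\ell)$, and the factor 2 is compensated on passing from
unordered to ordered pairs. Since all $C_{ij}\ge0$, Eqs.~(\ref{AKT}) and
(\ref{levels}) give
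\begin{equation}
\tfrac38\kappa\sqrt{\ln\ell}\le
\sum_{|r|_\infty<b}\min(|r|,\ell)\,C_{L,\beta}(r)+2\ell\,\bar e,\qquad
\bar e=\frac1{b^2L^2}\sum_y[e(W_y)] .
\label{finite}
\end{equation}

To bound $\bar e$, write $m=M_{L,\beta}(h)$ and
$S_b=\sum_{|r|_\infty\le b+1}C_{L,\beta}(r)$. The set $\Gamma$ of a square lies in
a frame of at most $8b$ sites, and $W_y^+$ lies in a square of side $b+2\le2b$.
Under the average that defines $\bar e$, the quantities $\nu(W_y)$, $\nu(\Gamma)$
and $S_{W_y^+}$ are therefore at most $2m$, $16m/b$ and $4S_b$, respectively. The
Cauchy--Schwarz inequality applied to Eq.~(\ref{error}) gives
\begin{equation}
\bar e\le12m+9\sqrt{S_bm}+\frac{192\,t}h\Big\{\frac mb+\sqrt{\frac{S_bm}b}\Big\}.
\label{ebar}
\end{equation}

Suppose that the structure factor $S=\sum_rC(r)$ is finite. In
Eqs.~(\ref{finite}) and (\ref{ebar}), first let $L,\beta\to\infty$ along a
subsequence on which $m\to M(h)$. Then let $b\to\infty$, and finally $h\to0$. For
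every $\ell\ge\ell_0(x)$ we obtain
\begin{equation}
\sum_r\min(|r|,\ell)\,C(r)\ge\tfrac38\kappa\sqrt{\ln\ell}
-2\ell\big(12M_0+9\sqrt{SM_0}\big).
\end{equation}
If $S$ is infinite, the left side is infinite. This proves our main result.

{\bf Result 2.} {\it Either $M_0>0$, or}
\begin{equation}
\sum_r\min(|r|,\ell)\,C(r)\ge\tfrac38\kappa\sqrt{\ln\ell}
\qquad\text{\it for all }\ell\ge\ell_0(x).
\label{R2}
\end{equation}
{\it In the second case $\sum_r|r|\,C(r)=\infty$, and}
\begin{equation}
\limsup_{|r|\to\infty}\ |r|^3\sqrt{\ln|r|}\;C(r)>0 .
\label{tail}
\end{equation}

Equation~(\ref{tail}) follows because a faster decay would make the left side of
Eq.~(\ref{R2}) of smaller order than $\sqrt{\ln\ell}$.

Neither end of the interval $0<x<x_p$ can be relaxed in this generality. At $x=0$,
the allowed hoppings include decoupled dimers, which are gapped and have
correlations of finite range. For $x>x_p$, spins in different clusters are
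uncorrelated at zero field. The averaged correlation of the whole sample is then
at most $3/4$ times the probability that two sites are connected, which decays
exponentially~\cite{Grimmett}.

\subsection{On the role of charge fluctuations}

Suppose that $H$ has a nondegenerate ground state. By Lieb's theorem this is the
case for real hopping and $U>0$ on a connected cluster with sublattices of equal
size. At $\beta=\infty$ we then have $\langle\hat M\rangle_h\to0$ as $h\to0$.
Taking $W=\cC$, for which $\Gamma$ is empty, the error in Eq.~(\ref{localB})
vanishes in this limit.

{\bf Result 3.} {\it In a nondegenerate ground state, for all sets of sites
$X\subset A$ and $Y\subset B$ of the cluster,}
\begin{equation}
\sum_{i\in X}\ \sum_{j\in B\setminus Y}C_{ij}\ge\tfrac38\,(|X|-|Y|).
\label{R3}
\end{equation}

Consider a network in which a source feeds each $A$ site with capacity $3/8$, each
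pair $i\in A$, $j\in B$ has capacity $C_{ij}$, and each $B$ site feeds a sink with
capacity $3/8$. Equation~(\ref{R3}) says that no cut is smaller than the one at
the source. The same holds at the sink, by exchanging $A$ and $B$. The max-flow
min-cut theorem therefore gives a doubly stochastic matrix $\pi_{ij}$ between the
sublattices with
\begin{equation}
C_{ij}\ge\tfrac38\,\pi_{ij}.
\end{equation}
Such a matrix is an average of perfect matchings. The correlations thus dominate
those of a distribution of valence bonds at any coupling, although the wave
function is not assumed to be built from such bonds.

For a single bond, $C_{12}$ rises from $3/8$ at $U=0$ to $3/4$ at $U=\infty$. The
constant in Eq.~(\ref{R3}) is therefore the best one valid for all $U$. Charge
fluctuations and ring exchanges of every length cost at most a factor of two
relative to an ideal singlet.

\subsection{Experimental considerations}

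Our bounds are asymptotic. They do not give the size of the ordered moment in
La$_2$Cu$_{1-x}$(Mg/Zn)$_x$O$_4$, and so they do not address the quantitative
differences studied in Refs.~\cite{DDGH,Liu}.

They do restrict the possible explanations of a loss of antiferromagnetism before
$x_p$. Ring exchange and charge fluctuations generated by nearest neighbor hopping
cannot produce a short range correlated paramagnet. Neither can changes of the
hopping amplitudes around the impurities, a possibility raised in
Ref.~\cite{DDGH}, however strong those changes are. Within a one-band description
with on-site repulsion, such a phase would need an ingredient absent from
Eq.~(\ref{H}). Examples are hopping within a sublattice, impurity potentials, and
doping by excess oxygen.

\section{Conclusions and perspectives}

\subsection{Conclusions}

We have derived a local form of Lieb's theorem and applied it to the site-diluted
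Hubbard model. For every repulsion and every $0<x<x_p$, the percolating cluster
has an infinite staggered susceptibility at zero temperature. It also has either a
positive N\'eel order parameter or spin correlations with an infinite first
moment. Ref.~\cite{DDGH} indicated the absence of a paramagnetic phase below $x_p$
at one coupling, within two truncated expansions. That conclusion is now exact at
all couplings, with ring exchange and charge fluctuations fully included.

Our results fall short of a proof of N\'eel order. A state with $M_0=0$ and
algebraic correlations obeying Eq.~(\ref{R2}) is not excluded, although the
simulations of the Heisenberg limit~\cite{Sandvik} give no sign of one. In
addition, $M_0$ is the thermodynamic order parameter, defined through an
infinitesimal field. We have not shown that $M_0>0$ forces $C(r)$ to have a
nonzero limit at large distance.

\subsection{Perspectives}

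The derivation treats $U=0$ and $U>0$ alike. It therefore makes no use of the
ferromagnetic coupling between excess spins on the same sublattice, which is
absent at $U=0$. A quantitative use of that coupling seems necessary to remove the
algebraic alternative. At small $x$ and large $U/t$, another route would be to
extend the multiscale method of Ref.~\cite{Mishra} to vacancies.

The natural energy scale in Eq.~(\ref{R1}) at strong coupling is $t^2/U$ rather
than $t$, so the boundary estimate (\ref{cut}) should admit an improvement there.
Finally, direct second neighbor hopping breaks the relation
$\ve\mathsf t=-\mathsf t\ve$ on which all our inequalities rest. Whether it leads
to a spin glass before $x_p$, as suggested in Ref.~\cite{DDGH}, remains open.

\appendix

\section{Imbalance of the percolating cluster}

We prove Eq.~(\ref{AKT}). The method, a Lipschitz truncation of the solution of a
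Poisson equation, is that of Ambrosio, Stra and Trevisan~\cite{AST}. The
additional point is that membership of $\cC$ is not independent from site to site.
Below, $c$ and $K$ denote positive absolute constants that may change from line to
line, while $K_1$ and $K_2$ keep their values.

\subsection{Independent sites}

Let $Z_0$ be the set of sites $z\in3\mathbb Z^2$ whose eight surrounding sites, the
ring of $z$, are all occupied. No ring contains a point of $3\mathbb Z^2$. Let
$\mathcal F$ be the information consisting of $Z_0$ and all $\eta_i$ with
$i\notin Z_0$. Given $\mathcal F$, the $\eta_z$ with $z\in Z_0$ are independent and
have their original law.

These variables do not affect the connections between other sites, because a path
through $z$ can be rerouted along its ring. They do not affect cluster diameters
either, because every site is at least as far from some ring site as from $z$.
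Hence $\mathcal F$ determines $\cC\setminus Z_0$ and the set $Z$ of those
$z\in Z_0$ whose ring lies in $\cC$.

Put $\xi_z=\ve_z(\eta_z-1+x)$ for $z\in Z$, and $\xi=0$ elsewhere. Given
$\mathcal F$, the $\xi_z$ are independent and centered, with $|\xi_z|\le1$ and
variance $q=x(1-x)$. For any function $f$,
\begin{equation}
\sum_{i\in\cC}\ve_if_i=\sum_i\xi_if_i+\sum_i\alpha_if_i ,
\label{split}
\end{equation}
where the coefficients $\alpha_i$ are determined by $\mathcal F$.

We need two bounds on $Z$. First, $z\in Z$ if its ring is occupied and its right
neighbor is connected to distance at least $L/4$. Both events are increasing, so
the Harris inequality~\cite{Grimmett} gives
\begin{equation}
[\,|Z|\,]\ge\tfrac19(1-x)^8\theta L^2\ge c\,\theta L^2 .
\label{Zmean}
\end{equation}

Second, choose $n=n(x)$ so that a site is connected to $|\cdot|_\infty$ distance
$n$ with probability at most $2\theta$. For $L\ge8n$, the event $z\in Z$ implies
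such a connection from the right neighbor of $z$. These connection events are
independent for $|z-z'|_\infty>2n$, so for such pairs
\begin{equation}
{\rm Prob}(z,z'\in Z)\le4\theta^2 .
\label{Zpair}
\end{equation}

\subsection{The Poisson equation}

For a function $\Phi$ on the lattice, let
\begin{equation}
D\Phi(i)=(\Phi_{i+e_1}-\Phi_i,\ \Phi_{i+e_2}-\Phi_i,\ \Phi_i/\ell).
\end{equation}
Let $u$ be the Green function of $\ell^{-2}-\Delta$, where $\Delta$ is the
Laplacian of the undiluted periodic lattice:
\begin{equation}
u(r)=\frac1{L^2}\sum_{k}\frac{e^{ik\cdot r}}{\ell^{-2}+4-2\cos k_1-2\cos k_2}.
\end{equation}
For $L\ge\ell\ge2$ this sum gives $u_0\equiv u(0)\ge c\ln\ell$ and $|Du|\le K$.
Summation by parts gives $\sum_r|Du(r)|^2=u_0$.

Now take $\Phi=u*\xi$. For every function $\Psi$,
\begin{equation}
\sum_i\xi_i\Psi_i=\sum_iD\Phi(i)\cdot D\Psi(i).
\label{parts}
\end{equation}
With $a=q\theta u_0$, Eqs.~(\ref{Zmean}) and (\ref{parts}) give
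\begin{equation}
\Big[\sum_i|D\Phi(i)|^2\Big]=q\,u_0\,[\,|Z|\,]\ge c\,aL^2 .
\label{second}
\end{equation}

For the fourth moment, let $X_i=\sum_{z\in Z}|Du(i-z)|^2$. Expanding in the
independent $\xi_z$, the conditional mean of $|D\Phi(i)|^4$ is at most
$3q^2X_i^2+Ku_0$. Equation~(\ref{Zpair}) and $|Du|\le K$ give
$[X_i^2]\le4\theta^2u_0^2+Kn^2u_0$. Since $u_0\ge c\ln\ell$, we can choose
$\ell_0(x)\ge8n$ so large that, for $L\ge\ell\ge\ell_0(x)$,
\begin{equation}
[\,|D\Phi(i)|^4\,]\le13\,a^2 .
\label{fourth}
\end{equation}

\subsection{Lipschitz truncation}

Let $\mathcal M_i$ be the largest average of $|D\Phi|$ over squares centered at
$i$, from the single site up to the whole lattice. We use two standard
facts~\cite{Heinonen}:
\begin{equation}
\sum_i\mathcal M_i^4\le K\sum_i|D\Phi(i)|^4,\qquad
|\Phi_i-\Phi_j|\le K|i-j|(\mathcal M_i+\mathcal M_j).
\label{max}
\end{equation}
The first is the Hardy--Littlewood maximal inequality. The second follows by
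summing the Poincar\'e inequality over dyadic squares around $i$ and $j$.

On the set $\mathcal G=\{i:\mathcal M_i\le\lambda\}$ we have $|\Phi|\le\lambda\ell$,
and $\Phi$ has Lipschitz constant at most $K_1\lambda$, with $K_1\ge1$. Extend it
to the whole lattice by $\min_{j\in\mathcal G}(\Phi_j+K_1\lambda|i-j|)$ and cut the
result off at $\pm\lambda\ell$. Call the extension $\Psi$, and set $\Psi=0$ if
$\mathcal G$ is empty. Then $\Psi$ has the same Lipschitz bound, and
$|D\Psi|\le K\lambda$.

We have $D\Psi(i)=D\Phi(i)$ except on the set $\mathcal B$ of sites for which $i$,
$i+e_1$ or $i+e_2$ is outside $\mathcal G$. By Eqs.~(\ref{fourth}) and (\ref{max}),
\begin{equation}
[\,|\mathcal B|\,]\le Ka^2L^2/\lambda^4 .
\end{equation}
On $\mathcal B$ we use
$|D\Phi\cdot(D\Phi-D\Psi)|\le K(\lambda^2+|D\Phi|^4/\lambda^2)$.
Equations~(\ref{parts})--(\ref{fourth}) then give
\begin{equation}
\Big[\sum_i\xi_i\Psi_i\Big]\ge\Big(c\,a-\frac{K_2a^2}{\lambda^2}\Big)L^2
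=\tfrac12c\,aL^2
\qquad\text{for }\lambda^2=2K_2a/c .
\end{equation}

Finally, set
\begin{equation}
f=\frac{\Psi-{\rm E}(\Psi|\mathcal F)}{2K_1\lambda},
\end{equation}
where ${\rm E}(\cdot|\mathcal F)$ is the disorder average at fixed $\mathcal F$.
Then $|f|\le\ell$ and $|f_i-f_j|\le|i-j|$. Both $f$ and $\xi$ have zero mean at
fixed $\mathcal F$. The last term of Eq.~(\ref{split}) therefore averages to zero,
and so does the product of $\xi$ with ${\rm E}(\Psi|\mathcal F)$. Hence
\begin{equation}
\Big[\sum_{i\in\cC}\ve_if_i\Big]=\frac{[\sum_i\xi_i\Psi_i]}{2K_1\lambda}
\ge c\sqrt a\,L^2\ge c_0\sqrt{x\theta\ln\ell}\;L^2 ,
\end{equation}
which is Eq.~(\ref{AKT}).

\end{document}
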